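\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\journal{}

\begin{document}
\begin{frontmatter}
\title{\bf A Stability Barrier for One-Step Discretizations of the Pantograph Equation on Uniform Meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The solution of $y'(t)=ay(t)+by(qt)$, $0<q<1$, decays whenever $\real a<0$ and $|b|<|a|$. We prove that no collocation method, continuous Runge--Kutta method or exponential Runge--Kutta method shares this property for all $q$ on a uniform mesh. Even the implicit Euler method produces unbounded solutions, however small the nonzero ratio $b/a$ is. Gauss collocation fails for every irrational $q$. We also give a step size condition under which the numerical solution does decay, and show that it is sharp up to a power of $1-q$.
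\end{abstract}

\begin{keyword}
Pantograph equation \sep Collocation \sep Runge--Kutta methods \sep Uniform mesh \sep Asymptotic stability
\end{keyword}
\end{frontmatter}

\section{Introduction}

Delay differential equations with an unbounded lag arise in models of current collection \cite{OT71}, cell growth and light absorption. Their standard test problem is the pantograph equation
\begin{equation}\label{eq:pant}
y'(t)=ay(t)+by(qt),\qquad y(0)=1,\qquad 0<q<1,
\end{equation}
with complex coefficients. If
\begin{equation}\label{eq:region}
\real a<0,\qquad 0<|b|<|a|,
\end{equation}
then $y(t)=O(t^{-\gamma_0})$ with $\gamma_0=\log|b/a|/\log q>0$; see \cite{KM71,Is93}. The region \eqref{eq:region} does not depend on $q$. A method whose solutions decay throughout this region would be the analogue, for proportional delays, of an A-stable method.

On geometric and quasi-geometric meshes the discrete problem is a recurrence of fixed order, and its stability is well understood \cite{BGT97,Ko99,LYX06,BZ03}. On a uniform mesh the order of the recurrence grows with time, and the position of $qt$ relative to the mesh changes irregularly. Buhmann and Iserles \cite{BI93} gave conditions on the coefficients and the step size under which the trapezoidal rule yields bounded or decaying solutions. \v{C}erm\'ak and J\'ansk\'y \cite{CJ09} found conditions under which that rule has the exact decay rate. Brunner \cite{Br04,Br09} posed the problem of determining the collocation points for which the collocation solution on a uniform mesh decays whenever \eqref{eq:region} holds. Brunner and Liang \cite{BL10} later reported that A-stable collocation methods inherit asymptotic stability. The results below show that no statement of this kind can hold on the whole region \eqref{eq:region} for all $q$ and all step sizes.

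We answer the question for the whole region: there are no collocation points that work for all $q$. The barrier holds for all Runge--Kutta methods with a polynomial continuous extension, and for exponential methods as well. It persists for every prescribed ratio $b/a$ and for arbitrarily small $|ha|$. For superconvergent collocation methods the bad values of $q$ contain an open dense subset of $(0,1)$. For symmetric collocation methods they contain every irrational number. In the positive direction, we prove one sufficient step size condition that covers all of these methods and all $q$.

The instability is caused by aliasing. The numerical version of an oscillation of frequency $\omega$ contains small harmonics of frequencies $\omega+2\pi k/h$. The delay multiplies these frequencies by $q$, and sampling on the mesh can fold one of them back onto $\omega$. To control this feedback we write the scheme as a perturbation of the exponential $\ee^{ta}$. Comparison with an exact exponential through the variation-of-constants formula is familiar from exponential integrators \cite{HO10}, and it is applied to partly rational schemes in \cite{LTR16}. The change of variables that makes it possible here is an operator form of the Dirichlet series solution of \eqref{eq:pant} \cite{Is93}. We also use the classical techniques of modified equations \cite{HLW06} and averaging.

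Section~\ref{sec:frame} introduces the methods and the framework for their analysis. The sufficient condition is proved in Section~\ref{sec:stab} and the barrier in Section~\ref{sec:barrier}. Section~\ref{sec:coll} treats collocation methods when $q$ is not close to one, and states which cases remain open.

\section{The methods and the analytical framework}\label{sec:frame}

\subsection{The class of methods}

We measure time in units of the step size $h$, so that $u(t)$ approximates $y(ht)$. Throughout, \eqref{eq:region} holds and
\[
\alpha=ha,\qquad \beta=hb,\qquad \rho=b/a,\qquad \varepsilon=|\alpha|,\qquad \delta=-\real\alpha\in(0,\varepsilon].
\]
We consider methods of the form $u(0)=1$,
\begin{equation}\label{eq:method}
u(n+\theta)=u(n)+\sum_{i=1}^s b_i(\theta;\alpha)\big(\alpha u(n)+\beta u(q(n+c_i))\big),\qquad 0\le\theta\le1,
\end{equation}
for $n=0,1,\dots$, under the following assumption.

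\medskip
\emph{Assumption 1. The points $c_i$ lie in $[0,1]$. The functions $b_i$ are holomorphic near $[0,1]\times\{0\}$, and their Taylor coefficients with respect to $\alpha$ are polynomials in $\theta$. Moreover, $b_i(0;\alpha)=0$ and $\sum_i b_i(\theta;0)=\theta$.}
\medskip

A Runge--Kutta method with matrix $\mathsf A$ and consistent polynomial weights $\mathsf b(\theta)$ has this form, with row vector of coefficients $\mathsf b(\theta)^T(I-\alpha\mathsf A)^{-1}$. This includes all collocation methods and the $\theta$-methods with linear interpolation. The exponential Runge--Kutta methods of \cite{HO10} and the IMEXP Runge--Kutta methods of \cite{LTR16} also have this form, with linear part $a$ and, for instance, linear interpolation as dense output.

We always take $\varepsilon$ smaller than a constant depending on the method. Each step of \eqref{eq:method} then has a unique solution, by contraction. Also, $u$ is bounded if and only if its mesh values are bounded.

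Let $(Dg)(t)=g(qt)$ and put
\begin{equation}\label{eq:f}
f=\alpha u+\beta Du=\alpha(1+\rho D)u .
\end{equation}
If $k_i$ denotes the bracket in \eqref{eq:method}, then $f(n+c_i)=k_i+\alpha\sum_jb_j(c_i;\alpha)k_j$. Solving for the $k_i$ and differentiating \eqref{eq:method} gives
\begin{equation}\label{eq:ell}
u'(n+\theta)=\sum_{i=1}^s\ell_i(\theta;\alpha)f(n+c_i).
\end{equation}
The $\ell_i$ have the same regularity as the $b_i$. We write $\ell_i(\theta)=\ell_i(\theta;0)=\partial_\theta b_i(\theta;0)$, so that $\sum_i\ell_i(\theta)=1$. For a collocation method the $\ell_i$ are the Lagrange polynomials and do not depend on $\alpha$. Derivatives of locally Lipschitz functions are understood almost everywhere.

\subsection{The scheme as a perturbation of the exponential}

Let $d=u'-f$ be the defect, and set $\sigma=\rho q$ and $Z=\sigma D$. Then $(Zg)'=qZg'$, and \eqref{eq:f} gives
\begin{equation}\label{eq:fprime}
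f'=\alpha(1+Z)(f+d).
\end{equation}
We use Euler's identities \cite{GR04}
\[
V(z):=\prod_{j\ge0}(1+q^jz)=\sum_{j\ge0}\frac{q^{j(j-1)/2}z^j}{(q;q)_j},\qquad
\frac1{V(z)}=\sum_{n\ge0}\frac{(-z)^n}{(q;q)_n}\quad(|z|<1),
\]
where $(q;q)_n=\prod_{i=1}^n(1-q^i)$. Define $v=V(Z)f$. Since $V(z)=(1+z)V(qz)$, we have $v'=V(qZ)f'=\alpha v+\alpha V(Z)d$. Hence
\begin{equation}\label{eq:voc}
v(t)=\ee^{\alpha t}v(0)+(\cR d)(t),\qquad
(\cR g)(t)=\alpha\int_0^t\ee^{\alpha(t-\tau)}(V(Z)g)(\tau)\dd\tau .
\end{equation}
The function $v$ is not identically zero, because $f=V(Z)^{-1}v$ and $f(0)=\alpha(1+\rho)\ne0$.

For $0<r<1/q$ put
\[
\Gamma_+(r)=V(rq),\qquad \Gamma_-(r)=\frac1{V(-rq)},\qquad
\Gamma(r)=\Gamma_+(r)\Gamma_-(r)=\prod_{j\ge1}\frac{1+rq^j}{1-rq^j}.
\]
The estimates of this section hold for either of the following norms.
\begin{itemize}
\item The supremum norm on $[0,\infty)$, provided that $u$ is bounded. Here we set $r=|\rho|$.
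\item The norm $\sup_{0\le t\le N}w(t)|g(t)|$, where $N$ is an integer and $w(t)=(1+\delta t/(2\gamma))^\gamma$ with $\gamma>0$. Here we set $r=|\rho|q^{-\gamma}$ and require $r<\min(2,1/q)$.
\end{itemize}
The weight satisfies $w(t)\le q^{-\gamma}w(qt)$ and $0\le w'/w\le\delta/2$. In both cases, therefore,
\[
\|Z\|\le rq<1,\qquad \|V(Z)\|\le\Gamma_+,\qquad \|f\|\le\Gamma_-\|v\|,
\]
where the argument $r$ is omitted. By \eqref{eq:ell} and \eqref{eq:fprime}, $\|f'\|\le C\varepsilon\|f\|$. In this section and the next, $C$ depends only on the method.

For a polynomial $H(z)$, we let $|H|_1$ be the sum of the moduli of its coefficients. For a polynomial $\Phi(t,z)=\sum_i\Phi_i(t)z^i$ we write $\Phi(t,Z)g=\sum_i\Phi_i(t)\,(Z^ig)(t)$. Functions of $\theta\in[0,1)$ are extended with period one, and a bar denotes the mean over a period.

\begin{lemma}\label{lem:R}
For every function $g$ of finite norm, assumed locally Lipschitz in the second estimate, and every polynomial $H$,
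\begin{equation}\label{eq:R}
\|\cR g\|\le\frac{2\Gamma_+\varepsilon}{\delta}\|g\|,\quad
\|\cR g'\|\le\frac{C\Gamma_+\varepsilon^2}{\delta}\|g\|,\quad
\|\cR H(Z)f\|\le\frac{2\varepsilon|H|_1}{\delta}\|v\|.
\end{equation}
If $\Phi(t,z)$ has period one and mean zero in $t$, and its degree and coefficients are bounded by $C$, then
\begin{equation}\label{eq:Rosc}
\|\cR\,\Phi(t,Z)f\|\le C\Gamma\varepsilon^2\delta^{-1}\|v\|.
\end{equation}
\end{lemma}

\begin{proof}
Convolution with $\ee^{\alpha t}$ has norm at most $2/\delta$. This gives the first estimate. It also gives the third, since $V(Z)H(Z)f=H(Z)v$.

Put $\tilde g=V(Z/q)g=V(Z)(1+Z/q)g$. Then $V(Z)g'=\tilde g'$, and integration by parts yields
\begin{equation}\label{eq:parts}
\cR g'=\alpha\big(\tilde g-\ee^{\alpha t}\tilde g(0)\big)+\alpha\cR(1+Z/q)g.
\end{equation}
The second estimate follows because $\|Z/q\|\le2$ and $\delta\le\varepsilon$.

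Finally, if $\Psi$ is the periodic primitive of $\Phi$ with mean zero, then
\begin{equation}\label{eq:prim}
\Phi(t,Z)f=(\Psi(t,Z)f)'-\Psi(t,qZ)f'.
\end{equation}
Now \eqref{eq:Rosc} follows from the first two estimates.
\end{proof}

\subsection{Expansion of the defect}

We first separate the part of the defect that does not depend on the position within a step. Let
\[
\pi_j(\theta;\alpha)=\frac1{j!}\sum_i\ell_i(\theta;\alpha)(c_i-\theta)^j .
\]
Given a polynomial $K(\alpha,z)$, define
\[
P_0=1,\qquad P_{j+1}(z)=\alpha(1+z)\big(1+K(\alpha,z)\big)P_j(qz).
\]
The polynomials in the next lemma also depend polynomially on $q$, which we do not display.

\begin{lemma}\label{lem:mod}
There are an integer $m\ge1$ and polynomials $K(\alpha,z)$, $\phi(\theta,z)$ and $\tilde\phi(\theta,z)$, determined by the method, such that $K(0,z)=0$, $K$ has degree less than $m$ in $\alpha$, $\partial_\theta\phi$ is not the zero polynomial, and
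\begin{equation}\label{eq:mod}
\sum_{j=0}^{m+1}\pi_jP_j=1+K+\alpha^m\phi+\alpha^{m+1}\tilde\phi+O(\alpha^{m+2}).
\end{equation}
\end{lemma}

\begin{proof}
The constant term of the formal power series $\sum_{j\ge0}\pi_jP_j$ in $\alpha$ is $1$. Its coefficient of $\alpha^n$ involves only the coefficients of $K$ of order less than $n$. For $n=1,2,\dots$ we proceed as follows. If this coefficient is independent of $\theta$, we take it as the coefficient of $\alpha^n$ in $K$. Otherwise we stop and set $m=n$.

Suppose that the process never stops. Then $\sum_j\pi_jP_j=1+K$ for a formal series $K$. Setting $q=1$ gives $P_j=\lambda^j$ with $\lambda=\alpha(1+z)(1+K)$, and so
\[
\sum_{i=1}^s\ell_i(\theta;\alpha)\ee^{\lambda c_i}=(1+K)\ee^{\lambda\theta}.
\]
For $s+1$ distinct values of $z$ the series $\lambda$ are distinct. The corresponding functions $\ee^{\lambda\theta}$ are linearly independent over the formal Laurent series in $\alpha$, since their Wronskian at $\theta=0$ is a Vandermonde determinant. They cannot all lie in the span of $\ell_1,\dots,\ell_s$.
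\end{proof}

We denote by $p\in[1,m]$ the lowest power of $\alpha$ in $K+\alpha^m\phi$. For collocation at $s$ points, let $\Pi(\theta)=\prod_i(\theta-c_i)$. The interpolation error formula gives $\pi_0=1$, $\pi_1=\dots=\pi_{s-1}=0$, $\pi_s=-\Pi/s!$ and $\pi_{s+1}=-\Pi\cdot(\sum_ic_i-s\theta)/(s+1)!$. In this case
\begin{equation}\label{eq:colphi}
p=m=s,\quad K=0,\quad \phi=\pi_s(\theta)\prod_{i=0}^{s-1}(1+q^iz),\quad
\tilde\phi=\pi_{s+1}(\theta)\prod_{i=0}^{s}(1+q^iz).
\end{equation}

For $t=n+\theta$ and $x\in\{1,q\}$, define
\[
\chi_x(t,z)=\sum_i\ell_i(\theta)\int_t^{n+c_i}\phi(x\tau,z)\dd\tau .
\]

\begin{lemma}\label{lem:defect}
The function $e=d-K(\alpha,Z)f$ satisfies
\begin{align}
e&=\alpha^m\phi(t,Z)f+O(\varepsilon^{m+1}\|f\|),\label{eq:e1}\\
e&=\alpha^m\phi(t,Z)f+\alpha^{m+1}\big(\tilde\phi(t,Z)+\chi_1(t,Z)+\chi_q(t,Z)Z\big)f+O(\varepsilon^{m+2}\|f\|).\label{eq:e2}
\end{align}
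\end{lemma}

\begin{proof}
Let $f_j=P_j(Z)f$, so that $\|f_j\|\le C\varepsilon^j\|f\|$ for $j\le m+2$. By \eqref{eq:fprime},
\[
f_j'=P_j(qZ)f'=f_{j+1}+\alpha P_j(qZ)(1+Z)e.
\]
For $t$ and $t'$ in the same mesh interval, repeated integration gives
\[
f(t')=\sum_{j=0}^{m+1}\frac{(t'-t)^j}{j!}f_j(t)+\alpha\int_t^{t'}(1+Z)e\dd\tau
+O(\varepsilon^{m+2}\|f\|+\varepsilon^2\|e\|).
\]
We insert this into \eqref{eq:ell} with $t'=n+c_i$ and use \eqref{eq:mod}. With a remainder of the same size, we obtain
\[
e=\alpha^m\phi(t,Z)f+\alpha^{m+1}\tilde\phi(t,Z)f+\alpha\sum_i\ell_i(\theta)\int_t^{n+c_i}(1+Z)e\dd\tau .
\]
As $\|e\|$ is finite and $\varepsilon$ is small, this implies $\|e\|\le C\varepsilon^m\|f\|$ and then \eqref{eq:e1}.

By \eqref{eq:e1}, $Ze=\alpha^m\phi(qt,Z)Zf+O(\varepsilon^{m+1}\|f\|)$. Substitute both expressions into the integral. The functions $Z^if$ change by $O(\varepsilon\|f\|)$ over one step, so they may be evaluated at $t$. This gives \eqref{eq:e2}.
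\end{proof}

\section{Stability for small step sizes}\label{sec:stab}

The first-order expansion \eqref{eq:e1} is enough for a sufficient condition.

\begin{theorem}\label{th:stab}
Under Assumption 1 there is a constant $c_0>0$, depending only on the method, with the following property. If \eqref{eq:region} holds, $0<q<1$, and
\begin{equation}\label{eq:cond}
|ha|^{p+1}+\Gamma(|b/a|)\,|ha|^{m+2}\le c_0\,h|\real a|,
\end{equation}
then $u(t)=O(t^{-\gamma})$ for some $\gamma>0$. If \eqref{eq:cond} holds with $\Gamma(1)$ in place of $\Gamma(|b/a|)$, then $u(t)=O(t^{-\gamma_0})$.
\end{theorem}

\begin{proof}
Condition \eqref{eq:cond} implies $\varepsilon^p\le c_0$, so $\varepsilon$ is small. Choose $r$ slightly larger than $|\rho|$ in the first case and slightly larger than $1$ in the second, so that $\Gamma$ at most doubles. We use the weighted norm on $[0,N]$ with $|\rho|q^{-\gamma}=r$. By \eqref{eq:e1},
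\[
d=\big(K(\alpha,Z)+\alpha^m\bar\phi(Z)\big)f+\alpha^m(\phi-\bar\phi)(t,Z)f+O(\varepsilon^{m+1}\|f\|).
\]
Lemma~\ref{lem:R} gives
\[
\|\cR d\|\le C\delta^{-1}\big(\varepsilon^{p+1}+\Gamma(r)\varepsilon^{m+2}\big)\|v\|\le\tfrac12\|v\|
\]
if $c_0$ is small. Hence \eqref{eq:voc} yields $\|v\|\le2|v(0)|$ for every $N$, and $f(t)=O((1+t)^{-\gamma})$.

By \eqref{eq:f}, $u=\alpha^{-1}\sum_{i\ge0}(-\rho D)^if$. So $|u(t)|$ is bounded by a multiple of
\[
\sum_{i\ge0}|\rho|^i\min\{1,(q^it)^{-\gamma}\}.
\]
This sum is $O(t^{-\gamma})$ if $r<1$. If $r>1$, splitting it where $q^it$ passes $1$ shows that it is $O(t^{-\gamma_0})$.
\end{proof}

\emph{Remark.} Comparison of a sum with an integral gives, for fixed $0<r<1$,
\begin{equation}\label{eq:Gamma}
\log\Gamma(r)=\frac{C_r}{\log(1/q)}+O(1),\qquad C_r=\int_0^\infty\log\frac{1+r\ee^{-x}}{1-r\ee^{-x}}\dd x>0.
\end{equation}
In the same way, $\log\Gamma(1)\le\pi^2/(4\log(1/q))$. Thus \eqref{eq:cond} becomes exponentially restrictive as $q\to1$. The next section shows that this cannot be avoided.

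\section{The stability barrier}\label{sec:barrier}

From now on $\|\cdot\|$ is the supremum norm on $[0,\infty)$ and $\Gamma=\Gamma(|\rho|)$. We shall show that, for suitable parameters, the amplitude of a bounded numerical solution would nearly satisfy an unstable pantograph equation.

\subsection{The amplitude equation}

Our first lemma shows that such an equation has no nonzero bounded approximate solution.

\begin{lemma}\label{lem:amp}
Let $0<Q_0<1$ and $\Lambda_1\ge2$. There is $\eta_0>0$ such that
\[
\Big\|A(t)-A_0\ee^{-\delta t}-\Lambda\delta\int_0^t\ee^{-\delta(t-\tau)}A(Q\tau)\dd\tau\Big\|\ge\eta_0\|A\|
\]
for all bounded continuous $A$, all $A_0\in\mathbb C$, $\delta>0$, $0<Q\le Q_0$ and $2\le|\Lambda|\le\Lambda_1$.
\end{lemma}

\begin{proof}
By scaling, let $\delta=1$ and $\|A\|=1$. Write the left-hand side as $\eta=\|A-X\|$ and suppose that $\eta\le1/4$. Then $X'(t)+X(t)=\Lambda A(Qt)$, so $\|X'\|\le\Lambda_1+2$. The functions $X_n(t)=X(Q^{-n}t)$ satisfy
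\[
X_{n-1}=\Lambda^{-1}(1+Q^n\partial_t)X_n+e_n,\qquad\|e_n\|\le\eta .
\]
Let $I_n$ be the operator of averaging over $[t,t+x_n]$. Here $x_n$ is proportional to $Q_0^{n/2}$ and is normalized by $(\Lambda_1+2)\sum_{n\ge1}x_n=1/4$. The operator $T_n=I_n(1+Q^n\partial_t)$ extends to bounded continuous functions with norm at most $1+2Q_0^n/x_n$. The product $C_*$ of these bounds is finite.

All the $I_n$ and $T_n$ commute. By induction,
\[
I_1\cdots I_NX=\Lambda^{-N}T_1\cdots T_NX_N+\sum_{n=1}^N\Lambda^{1-n}T_1\cdots T_{n-1}I_n\cdots I_Ne_n .
\]
The left-hand side has norm at least $\|X\|-\|X'\|\sum_nx_n\ge1/2$. The right-hand side has norm at most $C_*(2^{1-N}+2\eta)$. Letting $N\to\infty$ proves the lemma with $\eta_0=1/(4C_*)$.
\end{proof}

\subsection{A criterion for resonance}

Let $\mu(t,z)$ be the periodic primitive of $\phi-\bar\phi$ with mean zero. Integration by parts shows that its Fourier coefficients are finite sums
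\begin{equation}\label{eq:mu}
\hat\mu(k,z)=\int_0^1\mu(\theta,z)\ee^{-2\pi\ii k\theta}\dd\theta=\sum_{j\ge\kappa}H_j(z,q)k^{-j},\qquad k\ne0.
\end{equation}
Here the polynomial $H_j$ is a nonzero constant times $\partial_\theta^{j-2}\phi(1,z)-\partial_\theta^{j-2}\phi(0,z)$. These differences do not all vanish, because $\phi$ is a nonconstant polynomial in $\theta$. We take $\kappa\ge2$ to be the first index with $H_\kappa\ne0$.

Sampling on the mesh enters through the sums
\[
B(l)=\sum_{i=1}^sb_i(1;0)\ee^{2\pi\ii lc_i},\qquad l\in\mathbb Z .
\]
We have $B(0)=1$. Collecting equal values of $\ee^{2\pi\ii c_i}$ and inverting a Vandermonde matrix gives a constant $c_B>0$ such that
\begin{equation}\label{eq:B}
\text{any $s$ consecutive integers contain an $l$ with }|B(l)|\ge c_B.
\end{equation}

We now specify the parameters. Let $k,l$ be coprime positive integers, let $\Omega>0$, and suppose that
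\begin{equation}\label{eq:q}
q=\frac lk+\frac{\Omega}{2\pi k}\in(0,1).
\end{equation}
For integers $j\ge0$, $n\ge1$ and $\nu\ne0$, define $g_{jn\nu}$ by
\begin{equation}\label{eq:g}
\sum_{j,n}g_{jn\nu}x_1^jx_2^n=\rho\,x_2\,B(\nu l)\,\hat\mu(\nu k,\sigma x_2)\,\frac{V(\sigma x_1)}{V(\sigma x_2)} .
\end{equation}
Choose $j_0\ge0$ and $n_0\ge1$ with $q^{j_0}\ge1/2$ and $G:=|g_{j_0n_01}|>0$. Set
\begin{equation}\label{eq:par}
Q=q^{j_0+n_0},\qquad\omega=\frac{\Omega q^{j_0}}{1-Q},\qquad\delta=\tfrac12G\omega^{m+2},\qquad\alpha=\ii\omega-\delta .
\end{equation}
In particular, $\Omega\le2\omega$. The distance of the term $(j,n,\nu)$ from resonance is measured by
\begin{equation}\label{eq:T}
T_{jn\nu}(q)=\nu q^j(1-q^{j_0+n_0})-q^{j_0}(1-q^{j+n}).
\end{equation}
Comparing lowest powers of $q$ shows that this polynomial vanishes identically only for $(j,n,\nu)=(j_0,n_0,1)$.

Let $\cF$ be a finite set of triples containing $(j_0,n_0,1)$. Suppose that $|T_{jn\nu}(q)|\ge\zeta$ for all other triples in $\cF$, where $0<\zeta\le1$. Finally, put
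\[
\Theta=\tilde\phi+\chi_1+z\,\bar\phi(z)\,\pi_1(\theta;0),\qquad
K_*(z)=K(\alpha,z)+\alpha^m\bar\phi(z)+\alpha^{m+1}\bar\Theta(z),
\]
noting that $\Theta$ has period one, and define
\[
S=\frac1G\sum_{j,n,\nu}|g_{jn\nu}|,\quad
\eta_1=\frac{\omega|K_*|_1}{\delta}+\Gamma\omega^{m+1}+\frac{k\Gamma\omega^{m+3}}{\delta},\quad
\eta_2=\frac1G\sum_{(j,n,\nu)\notin\cF}|g_{jn\nu}| .
\]

\begin{lemma}\label{lem:res}
Let $q_0,Q_0\in(0,1)$. There is $\eta_*>0$, depending only on the method, $q_0$ and $Q_0$, such that $u$ is unbounded whenever $q\ge q_0$, $Q\le Q_0$ and
\begin{equation}\label{eq:crit}
\omega+S\eta_1+\eta_2+\frac{S^2\delta}{\zeta\omega}\le\eta_* .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $u$ is bounded. Since $S\ge1$, we may assume $\delta\le\omega$, so that $\omega\le\varepsilon\le2\omega$. Constants may now depend on $q_0$.

\emph{Step 1: the periodic terms.} We have $\chi_q=\bar\phi\,\pi_1(\theta;0)+q^{-1}\xi$, where
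\[
\xi(t,z)=\sum_i\ell_i(\theta)\mu(q(n+c_i),z)-\mu(qt,z),\qquad t=n+\theta .
\]
Thus \eqref{eq:e2} becomes
\begin{equation}\label{eq:dsplit}
\begin{aligned}
d={}&K_*(Z)f+\alpha^m\mu_t(t,Z)f+\alpha^{m+1}(\Theta-\bar\Theta)(t,Z)f\\
&+q^{-1}\alpha^{m+1}\xi(t,Z)Zf+O(\varepsilon^{m+2}\|f\|),
\end{aligned}
\end{equation}
where $\mu_t=\phi-\bar\phi$. By Lemma~\ref{lem:R}, the first and third terms and the remainder contribute $O(\eta_1\|v\|)$ to $\cR d$.

For the second term, note that $\|d\|\le C\varepsilon\|f\|$ by \eqref{eq:e1}. Hence \eqref{eq:fprime} and \eqref{eq:prim} give
\[
\mu_t(t,Z)f=(\mu(t,Z)f)'-\alpha\mu(t,qZ)(1+Z)f+O(\varepsilon^2\|f\|).
\]
Apply \eqref{eq:parts} to the first term on the right, \eqref{eq:Rosc} to the second, and \eqref{eq:R} to the remainder. This yields
\[
\cR\,\mu_t(t,Z)f=\alpha\cR(1+Z/q)\big[\mu(t,Z)f\big]+O\big(\Gamma(\varepsilon+\varepsilon^3/\delta)\|v\|\big).
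\]
By \eqref{eq:prim} again, $\mu(t,Z)f=g'+O(\varepsilon\|f\|)$ with $\|g\|\le C\|f\|$. Also, $(1+Z/q)g'=((1+Z/q^2)g)'$. So the remaining term is $O(\Gamma\varepsilon^3\delta^{-1}\|v\|)$ by \eqref{eq:R}. After multiplication by $\alpha^m$, the second term of \eqref{eq:dsplit} also contributes $O(\eta_1\|v\|)$.

\emph{Step 2: aliasing.} We compute the average of $\xi$ over $[t,t+k]$. The function $\mu$ is Lipschitz, so by \eqref{eq:q}
\[
\mu(q\tau,z)=\mu\Big(\frac{l\tau}{k}+\frac{\Omega t}{2\pi k},z\Big)+O(\Omega)\qquad\text{for }|\tau-t|\le k+1 .
\]
After this replacement the integrand has period $k$, and we may average over $[0,k]$. The last term of $\xi$ has average zero. In the other terms, the sum over $n=0,\dots,k-1$ retains only the Fourier modes of $\mu$ whose index is a multiple of $k$, since $k$ and $l$ are coprime. As $\int_0^1\ell_i=b_i(1;0)$, the average equals $\psi(t,z)+O(\Omega)$, where
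\[
\psi(t,z)=\sum_{\nu\ne0}B(\nu l)\hat\mu(\nu k,z)\ee^{\ii\nu\Omega t}.
\]
The difference between $\xi$ and its average is the derivative of
\[
\xi_1(t,z)=-\frac1k\int_0^k(k-x)\,\xi(t+x,z)\dd x=O(k).
\]
Consequently,
\[
\xi(t,Z)Zf=\psi(t,Z)Zf+(\xi_1(t,Z)Zf)'+O(k\varepsilon\|f\|).
\]
By \eqref{eq:R}, replacing $\xi$ by $\psi$ in \eqref{eq:dsplit} changes $\cR d$ by $O(\eta_1\|v\|)$.

Now substitute $f=V(Z)^{-1}v$ and $v(t)=\ee^{\ii\omega t}A(t)$. From \eqref{eq:voc} and \eqref{eq:g} we get $\|A-Y\|\le C\eta_1\|A\|$, where
\begin{equation}\label{eq:Y}
Y(t)=A(0)\ee^{-\delta t}+\alpha^{m+2}\sum_{j,n,\nu}g_{jn\nu}\int_0^t\ee^{-\delta(t-\tau)}\ee^{\ii\Delta_{jn\nu}\tau}A(q^{j+n}\tau)\dd\tau
\end{equation}
and
\[
\Delta_{jn\nu}=\nu\Omega q^j-\omega(1-q^{j+n})=\omega q^{-j_0}T_{jn\nu}(q).
\]

\emph{Step 3: removal of the nonresonant terms.} We have $\|Y\|\le2\|A\|$ and $\varepsilon^{m+2}\sum|g_{jn\nu}|\le CS\delta$. Differentiating \eqref{eq:Y} therefore gives $\|Y'\|\le CS\delta\|A\|$.

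The triples outside $\cF$ contribute at most $C\eta_2\|A\|$ to \eqref{eq:Y}. For the triples in $\cF$ other than $(j_0,n_0,1)$, we replace $A$ by $Y$ in the integrals, at a total cost of $CS\eta_1\|A\|$. Integration by parts bounds each resulting integral by
\[
\frac{2\|Y\|+\|Y'\|/\delta}{|\Delta_{jn\nu}|}\le\frac{CS}{\zeta\omega}\|A\| .
\]
The remaining triple has $\Delta_{j_0n_01}=0$. With $\Lambda=\alpha^{m+2}g_{j_0n_01}/\delta$, we conclude that
\[
\Big\|A(t)-A(0)\ee^{-\delta t}-\Lambda\delta\int_0^t\ee^{-\delta(t-\tau)}A(Q\tau)\dd\tau\Big\|
\le C\Big(S\eta_1+\eta_2+\frac{S^2\delta}{\zeta\omega}\Big)\|A\| .
\]
Since $2\le|\Lambda|\le2^{m+3}$ and $A\ne0$, this contradicts Lemma~\ref{lem:amp} if $\eta_*$ is small.
\end{proof}

\subsection{Choice of the parameters and the main result}

It remains to satisfy \eqref{eq:crit}. As $q\to1$, the factor $\Gamma$ grows exponentially in $1/(1-q)$. We shall keep $k$, $S$ and $1/\zeta$ of polynomial size.

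\begin{theorem}\label{th:main}
Consider any method that satisfies Assumption 1. Let $h>0$ and $\varepsilon_0>0$, and let $\rho\in\mathbb C$ with $0<|\rho|<1$. There are open intervals of values of $q$, accumulating at $1$, with the following property. For each $q$ in these intervals there is an $a$ with $\real a<0$ and $|ha|<\varepsilon_0$ such that the numerical solution of \eqref{eq:pant} with $b=\rho a$ is unbounded. Moreover, $a$ can be chosen so that
\begin{equation}\label{eq:sharp}
|ha|^{p+1}+\Gamma(|\rho|)\,|ha|^{m+2}\le(1-q)^{-N}\,h|\real a|,
\end{equation}
where $N$ depends only on the method and on $\rho$.
\end{theorem}

\begin{proof}
Let $M$ be a large integer. The positive constants $c$ and $C$ depend only on the method and on $\rho$. Every $q$ considered below satisfies
\begin{equation}\label{eq:range}
M-1\le1/\log(1/q)\le M+2 .
\end{equation}
By \eqref{eq:Gamma}, $\Gamma$ is then comparable to $\exp(C_{|\rho|}M)$.

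\emph{Step 1: size of the coefficients.} Equations \eqref{eq:mu} and \eqref{eq:g} give
\begin{equation}\label{eq:up}
\sum_{j,n}|g_{jn\nu}|\le C\Gamma|\nu k|^{-\kappa}.
\end{equation}
With $R=|\rho|^{-1/2}>1$, they also give $\sum_{j,n}|g_{jn\nu}|R^{j+n}\le\ee^{CM}|\nu k|^{-\kappa}$. Hence there is an integer constant $C_1\ge1$ such that, for $J=C_1M$,
\begin{equation}\label{eq:tail}
\sum_{\nu\ne0}\ \sum_{\max(j,n)>J}|g_{jn\nu}|\le k^{-\kappa}\ee^{-M}.
\end{equation}

For a lower bound, consider $x\in[(1-1/M)|\sigma|,|\sigma|]$. On this interval the logarithmic derivative of $V(-x)$ is $O(M)$, so $1/V(-x)\ge c\Gamma_-$. The polynomial $H_\kappa$ is fixed and nonzero. One of its coefficients in $z$ therefore has modulus at least $cM^{-C}$, and the interval has length at least $c/M$. It follows that $|H_\kappa(-x,q)|\ge cM^{-N_0}$ at some point of the interval, for a fixed integer $N_0$.

Evaluate \eqref{eq:g} at $\sigma x_1=|\sigma|$ and $\sigma x_2=-x$. We find that
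\begin{equation}\label{eq:low}
\sum_{j,n}|g_{jn1}|\ge cM^{-N_0}\Gamma k^{-\kappa}\qquad\text{if }k\ge M^{N_0+1}\text{ and }|B(l)|\ge c_B .
\end{equation}
We set
\[
L=M^{N_0+3},\qquad\zeta=M^{-3N_0-30},\qquad\cF=\{(j,n,\nu):j,n\le J,\ 0<|\nu|\le L\}.
\]

\emph{Step 2: avoiding other resonances.} Consider all nonzero polynomials $T$ of the form \eqref{eq:T} with $j_0,n_0\le J$ and $(j,n,\nu)\in\cF$. There are at most $CM^{N_0+7}$ of them. Let $I=[1/(M+1),1/M]$. We claim that each set
\[
\{x\in I:|T(\ee^{-x})|<2\zeta\}
\]
has measure at most $C\zeta^{1/3}$. This is an elementary estimate of Tur\'an type.

Write $T(\ee^{-x})=\sum_ia_i\ee^{-\lambda_ix}$ with at most four terms. The $a_i$ are nonzero integers and the $\lambda_i$ are distinct integers in $[0,3J]$. Suppose that $[x,x+3y]$ lies in the set, and let $E_y$ be translation by $y$. Applying $\prod_{i\ge2}(E_y-\ee^{-\lambda_iy})$ and evaluating at $x$ gives
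\[
16\zeta\ge|a_1|\ee^{-\lambda_1x}\prod_{i\ge2}|\ee^{-\lambda_1y}-\ee^{-\lambda_iy}|\ge cy^3 .
\]
So each component of the set has length $O(\zeta^{1/3})$. By Descartes' rule of signs, $T\pm2\zeta$ has at most four positive zeros, so the number of components is bounded. This proves the claim.

The union of these sets has measure $O(M^{-3})$, which is less than the length of $I$. There is therefore a point $q_*=\ee^{-x}$, $x\in I$, at which all these polynomials have modulus at least $2\zeta$.

Choose a prime $k$ between $M^{4N_0+35}$ and $2M^{4N_0+35}$. By \eqref{eq:B}, choose $l$ with $|l-kq_*|\le s$ and $|B(l)|\ge c_B$. Then $0<l<k$, so $k$ and $l$ are coprime. Let
\[
\Omega_0=\exp\Big(-\frac{C_{|\rho|}M}{m+1/2}\Big),\qquad\Omega_0<\Omega<2\Omega_0,
\]
and define $q$ by \eqref{eq:q}. These values of $q$ form an open interval, and $|q-q_*|\le C/k$. Thus \eqref{eq:range} holds. Since $|T'|\le CLJ$ on $[0,1]$, all the polynomials satisfy $|T(q)|\ge\zeta$.

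\emph{Step 3: verification of the criterion.} Let $j_0$ be the largest integer with $q^{j_0}\ge1/(1+|\rho|)$. Then $j_0\le J$. The ratio of the moduli of the coefficients of $x_1^j$ and $x_1^{j-1}$ in $V(\sigma x_1)$ is $|\rho|q^j/(1-q^j)$. The coefficient of index $j_0$ is therefore the largest in modulus.

Choose $n_0\le J$ to maximize $|g_{j_0n1}|$. By the product form of \eqref{eq:g}, $G$ is the maximum of $|g_{jn1}|$ over $j,n\le J$. Hence \eqref{eq:up}--\eqref{eq:low} give
\[
cM^{-N_0-2}\Gamma k^{-\kappa}\le G\le C\Gamma,\qquad S\le CM^{N_0+2},\qquad\eta_2\le C/M .
\]
Also $q^{j_0}\ge1/2$ and $Q\le Q_0:=1/(1+|\rho|)$. So $\omega$ in \eqref{eq:par} is comparable to $\Omega_0$, and $\Gamma\omega^{m+1/2}$ is bounded above and below. It follows that
\[
M^{-C}\omega^{3/2}\le\delta\le C\omega^{3/2}.
\]
Since $|K_*|_1\le C\omega$, we obtain
\[
S\eta_1+\frac{S^2\delta}{\zeta\omega}\le M^C\omega^{1/2}.
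\]
As $\omega$ is exponentially small in $M$, the left-hand side of \eqref{eq:crit} tends to zero. Lemma~\ref{lem:res}, with $q_0=1/2$, shows that $u$ is unbounded for $a=\alpha/h$ and all large $M$.

Finally, the left-hand side of \eqref{eq:sharp} is $O(\omega^{3/2})$, which is at most $M^C\delta$. This proves \eqref{eq:sharp}.
\end{proof}

\emph{Remark.} Only the product $ha$ matters. One may therefore normalize $|a|=1$ and obtain instability with arbitrarily small step sizes. By \eqref{eq:sharp}, Theorem~\ref{th:stab} becomes false for every method if $c_0$ is replaced by a sufficiently large power of $1/(1-q)$.

\section{Collocation methods for general $q$}\label{sec:coll}

In Theorem~\ref{th:main}, $q$ is close to $1$ so that the feedback can overcome the damping of the method. For methods with little or no damping, this restriction is unnecessary.

\subsection{Superconvergent methods}

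The next result applies to the Gauss methods with $s\ge2$, the Radau IIA methods with $s\ge3$, and the Lobatto IIIA methods with $s\ge4$.

\begin{theorem}\label{th:super}
Consider collocation at $s$ points with classical order at least $s+2$. Let $h>0$, $\varepsilon_0>0$ and $0<|\rho|<1$. For every $q$ in an open dense subset of $(0,1)$ there is an $a$ with $\real a<0$ and $|ha|<\varepsilon_0$ such that the collocation solution with $b=\rho a$ is unbounded.
\end{theorem}

\begin{proof}
The underlying quadrature rule is exact up to degree $s+1$. In particular, $\int_0^1\Pi=\int_0^1\theta\Pi=0$, so $\phi$ and $\tilde\phi$ have mean zero by \eqref{eq:colphi}. The mean of $\chi_1$ is the quadrature error for $\mu$. It vanishes because $\mu$ has degree $s+1$ on $[0,1]$. Hence $K_*=0$.

Fix a compact interval in $(0,1)$ with nonempty interior, and take $j_0=0$ and $n_0=1$, so that $Q=q$. By \eqref{eq:colphi},
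\[
\hat\mu(k,z)=\hat\mu(k,0)\prod_{i=0}^{s-1}(1+q^iz),
\]
and $|\hat\mu(k,0)|$ is comparable to $|k|^{-\kappa}$ for large $|k|$. Moreover, $G=|\rho B(l)\hat\mu(k,0)|$. For $q$ in the interval, $k$ large and $|B(l)|\ge c_B$, it follows that
\[
\sum_{j,n}|g_{jn\nu}|\,|\rho|^{-(j+n)/2}\le CG\nu^{-2},
\]
with $C$ independent of $q$, $k$ and $l$. Thus $S$ is bounded, and one fixed finite set $\cF$ gives $\eta_2\le\eta_*/2$.

Choose a subinterval on which the finitely many nonzero polynomials $T_{jn\nu}$, $(j,n,\nu)\in\cF$, are bounded away from zero. By \eqref{eq:B}, its interior contains a fraction $l/k$ with $k$ a large prime and $|B(l)|\ge c_B$. Keep $k$ and $l$ fixed and let $\Omega\to0$ in \eqref{eq:q}. Then $\delta$ is comparable to $\omega^{s+2}$, so $\eta_1=O(\omega)$ and $\delta/\omega\to0$. Lemma~\ref{lem:res} applies for all small $\Omega>0$. Every interval therefore contains an open interval of values of $q$ with the required property.
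\end{proof}

\subsection{Symmetric methods}

Collocation points that are symmetric about $1/2$ give all Gauss and Lobatto IIIA methods, including the midpoint and trapezoidal rules. These methods do not damp oscillations, and Lemma~\ref{lem:amp} can be applied directly.

\begin{theorem}\label{th:sym}
Consider collocation at points symmetric about $1/2$. Let $h>0$ and $\varepsilon_0>0$. For every irrational $q\in(0,1)$ there are $a,b$ satisfying \eqref{eq:region}, with $|ha|<\varepsilon_0$, such that the collocation solution is unbounded.
\end{theorem}

\begin{proof}
Let $E(\theta;\alpha)=1+\alpha\sum_ib_i(\theta;\alpha)$, which is a polynomial of degree at most $s$ in $\theta$. The stability function $R(\alpha)=E(1;\alpha)$ has modulus one on the imaginary axis. Near the origin, $\log R(\alpha)=\alpha+O(\alpha^2)$ is therefore a conformal map that preserves the imaginary axis and the left half-plane. Define $\alpha(\omega,\delta)$ by $\log R(\alpha)=\ii\omega-\delta$. In this proof $\delta$ denotes this parameter, and $\real\alpha<0$ when $\delta>0$.

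Put $\alpha_0=\alpha(\omega,0)$ and $\Psi(\theta)=\ee^{-\ii\omega\theta}E(\theta;\alpha_0)$. Then $\Psi(0)=\Psi(1)$, and
\begin{equation}\label{eq:Psi}
\hat\Psi(k)=\sum_{j=1}^s\frac{J_j(\omega)}{(\ii(\omega+2\pi k))^{j+1}},\qquad
J_j(\omega)=\partial_\theta^jE(0;\alpha_0)-\ee^{-\ii\omega}\partial_\theta^jE(1;\alpha_0),
\end{equation}
for small $\omega\ne0$. The $J_j$ are analytic near $\omega=0$. They are not all identically zero, because the highest nonzero derivative of $E$ is constant in $\theta$. Define the absolutely summable sequence
\[
g_k=\ee^{-\ii\omega}\hat\Psi(k)\sum_ib_i(1;\alpha_0)\ee^{\ii q(\omega+2\pi k)c_i}.
\]

We first find integers $k,l$ such that $\omega=2\pi(qk-l)/(1-q)$ is arbitrarily small and $g_k\ne0$. Dirichlet's approximation theorem gives integers $k_n,l_n\to\infty$ with $qk_n-l_n\to0$ and $\ee^{2\pi\ii l_nc_i}\to1$ for all $i$. The associated values $\omega_n$ tend to zero, and they are nonzero because $q$ is irrational. Fix $n$ large. The first $J_j$ that is not identically zero does not vanish at $\omega_n$.

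Take $(k,l)=(k_n+k_{n'},l_n+l_{n'})$ and let $n'\to\infty$. Then $\omega\to\omega_n$ and $k\to\infty$, so $\hat\Psi(k)\ne0$ for large $n'$ by \eqref{eq:Psi}. The sum in $g_k$ is close to $1$, since $q(\omega+2\pi k)=\omega+2\pi l$. We fix such $k$, $l$ and $\omega$.

Now let $\alpha=\alpha(\omega,\delta)$ and $\beta=2\delta/g_k$, and let $\delta\to0$. Condition \eqref{eq:region} holds for small $\delta$. Suppose that $u$ is bounded, and let $A$ be the piecewise linear interpolant of the values $\ee^{-\ii\omega n}u(n)$. By \eqref{eq:method}, with constants independent of $\delta$,
\[
\|u\|\le C\|A\|,\qquad\|A'\|\le C\delta\|A\|,\qquad u(t)=\ee^{\ii\omega t}\Psi(t)A(t)+O(\delta\|A\|).
\]
Insert the last relation into the delayed term of \eqref{eq:method} with $\theta=1$. With $\Delta_j=q(\omega+2\pi j)-\omega$, this gives
\[
A(n+1)=\ee^{-\delta}A(n)+\beta\sum_{j\in\mathbb Z}g_j\ee^{\ii\Delta_jn}A(qn)+O(\delta^2\|A\|).
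\]
Solving the recursion, we obtain
\[
A(n)=\ee^{-\delta n}+\beta\sum_{j\in\mathbb Z}g_j\sum_{i=0}^{n-1}\ee^{-\delta(n-1-i)}\ee^{\ii\Delta_ji}A(qi)+O(\delta\|A\|).
\]
Each inner sum is at most $C\|A\|/\delta$ in modulus. We have $\Delta_k=2\pi l$, whereas $\Delta_j\notin2\pi\mathbb Z$ for $j\ne k$ because $q$ is irrational. For each fixed $j\ne k$, summation by parts and the bound on $A'$ show that the inner sum is at most $C_j\|A\|$, uniformly in $n$ and $\delta$. By dominated convergence, the terms with $j\ne k$ contribute $o(1)\|A\|$ in total.

The term $j=k$ differs from the corresponding integral by $O(\delta\|A\|)$. Hence, uniformly in $t\ge0$,
\[
A(t)=\ee^{-\delta t}+2\delta\int_0^t\ee^{-\delta(t-\tau)}A(q\tau)\dd\tau+o(1)\|A\| .
\]
Since $A(0)=1$, this contradicts Lemma~\ref{lem:amp} for small $\delta$.
\end{proof}

\subsection{A discussion of the remaining cases}

The unstable examples all have $a$ close to the imaginary axis, so the exact solutions are weakly damped oscillations. We do not classify the methods that are stable for real coefficients, or in the smaller region $|b|<-\real a$. In that region a maximum norm estimate shows that the implicit Euler method with linear interpolation has bounded solutions. For a given dissipative method we also do not determine the exact set of bad values of $q$. Multistep and discontinuous Galerkin methods are outside the class \eqref{eq:method} and would need a separate analysis.

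\end{document}
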